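\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{singleagain}{Theorem \ref{thm:single}}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\lin}{lin}

\title{Bit-symmetric composite systems are classical or quantum}
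\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite-dimensional convex state space is \emph{bit-symmetric} if its symmetries act transitively on ordered pairs of perfectly distinguishable pure states. We show that a locally tomographic composite of two or more systems is bit-symmetric exactly when it is the usual composite of classical systems or of complex quantum systems. Nothing is assumed about the parts, and the dynamics need not be continuous. Consequently, for any number of parties, the Bell correlations of bit-symmetric composites are precisely those of finite-dimensional quantum theory. This solves a problem posed by M\"uller and Ududec in 2012.

The main step concerns a single system: every bit-symmetric state space with infinitely many pure states is the state space of a simple Euclidean Jordan algebra. We follow the method of Barnum and Hilgert, which realizes a state space in a polar representation and examines its section by a Cartan subspace. Their argument needs spectrality and transitivity on frames of every length. We obtain the polar representation from pairs alone, by applying Olmos' rank rigidity theorem to the set of differences of distinguishable pure states.

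Composites with finitely many pure states are treated by a separate, elementary argument. We leave open the classification of the bit-symmetric polytopes that are not composites.
\end{abstract}

\section{Introduction}

In \cite{MU}, M\"uller and Ududec called a state space \emph{bit-symmetric} if any pair of perfectly distinguishable pure states can be taken to any other by a reversible transformation. They proved that such state spaces are self-dual, and that the set of all no-signalling states of two systems cannot be bit-symmetric if it contains an entangled state. They conjectured that bit symmetry restricts the violation of Bell inequalities, and left it as an open problem to quantify the restriction. We solve this problem by finding all bit-symmetric composites.

\begin{theorem}\label{thm:main}
A locally tomographic composite of two or more finite-dimensional state spaces is bit-symmetric if and only if it is a classical composite or a complex quantum composite.
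\end{theorem}

\begin{corollary}\label{cor:bell}
For any finite numbers of parties, settings and outcomes, the correlations that occur in bit-symmetric composites are exactly the finite-dimensional quantum correlations. In particular, the largest CHSH value compatible with bit symmetry is Tsirelson's value $2\sqrt2$.
\end{corollary}

The setting is that of general probabilistic theories. A system is described by a compact convex set of states, and every affine function on that set with values in $[0,1]$ is a possible measurement outcome. A locally tomographic composite is a compact convex set of no-signalling states that contains the product states. Bit symmetry expresses the idea that a logical bit, however it is encoded in the system, can be moved reversibly to any other encoding. In quantum theory it holds because the unitary group is transitive on orthonormal pairs of vectors.

Theorem \ref{thm:main} rests on a classification that makes no reference to composition.

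\begin{theorem}\label{thm:single}
A finite-dimensional state space that is not a polytope is bit-symmetric if and only if it is affinely isomorphic to the normalized state space of a simple Euclidean Jordan algebra.
\end{theorem}

Bit-symmetric state spaces of dimension at most three were listed in \cite{MU}. Galley and Masanes \cite{GM} showed that bit symmetry selects the Born rule among state spaces whose pure states and reversible dynamics are already the quantum ones. In arbitrary dimension, the closest earlier result is that of Barnum and Hilgert \cite{BH}, which improves on \cite{BMU}. They obtained the simple Jordan algebras and the simplices from two assumptions. One is \emph{strong symmetry}, meaning transitivity on lists of perfectly distinguishable pure states of each length. The other is \emph{spectrality}, meaning that every state is a mixture of the members of such a list. By Theorem \ref{thm:single}, both follow from transitivity on pairs as soon as there are infinitely many pure states.

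We take our strategy from \cite{BH}. There the operational hypotheses are used to realize the state space as the convex hull of an orbit in a polar representation. Its section by a Cartan subspace is shown to be a simplex, and the Jordan algebra is read off from the list of symmetric spaces. The first of these steps goes through transitivity on maximal flags of faces and the theory of regular convex bodies \cite{MR}, and bit symmetry gives no direct control of maximal flags. We use instead the orbit of differences $x-y$ of distinguishable pure states. The map $x-y\mapsto x$ turns out to be a parallel normal vector field on this orbit, and a theorem of Olmos \cite{Olmos} then supplies the polar representation.

Section \ref{sec:background} sets up state spaces and composites, and Section \ref{sec:bits} derives the first consequences of bit symmetry. Section \ref{sec:examples} recalls the examples, which give the ``if'' directions of both theorems. Section \ref{sec:polytopes} proves the fact about polytopes that is needed for composites. Section \ref{sec:polar} states the results we quote on polar representations and submanifolds, and proves a lemma on reflection groups. Theorem \ref{thm:single} is proved in Section \ref{sec:single}, and Theorem \ref{thm:main} and Corollary \ref{cor:bell} in Section \ref{sec:main}. Section \ref{sec:discussion} gives further consequences and compares the results with other characterizations of quantum theory.

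\subsection{Terminology and notation}

Vector spaces are finite-dimensional, and real unless stated otherwise. We write $\conv S$ and $\lin S$ for the convex hull and linear span of $S$, and $G_0$ for the identity component of a Lie group $G$. An \emph{edge} of a convex set is a one-dimensional face. The self-adjoint $n\times n$ matrices over $\mathbb{D}\in\{\R,\CC,\mathbb{H},\mathbb{O}\}$ are denoted by $\Herm(n,\mathbb{D})$.

\section{Background: state spaces and composites}\label{sec:background}

A \emph{state space} is a compact convex set $\Omega$ with more than one point, which spans a vector space $V$ and lies in a hyperplane $\{u=1\}$, where $u\in V^*$. Its extreme points are the \emph{pure states}. An \emph{effect} is a functional $e\in V^*$ with $0\le e\le1$ on $\Omega$. A \emph{measurement} is a finite family of effects with sum $u$. The effects span $V^*$, and a vector lies in the cone $\R_+\Omega$ if and only if every effect is nonnegative on it.

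The group $G=\Aut\Omega$ of affine bijections of $\Omega$ is a compact Lie group fixing the barycenter. We take the barycenter as the origin of the affine hull of $\Omega$ and choose a $G$-invariant inner product. This makes the affine hull a Euclidean space $E$, with $G\subseteq O(E)$ and with $0$ in the interior of $\Omega$. As in \cite{BH}, we call this a \emph{canonical embedding}.

\begin{definition}\label{def:composite}
Let $\Omega_i\subset V_i$, $1\le i\le k$, be state spaces with units $u_i$, where $k\ge2$. A (locally tomographic) \emph{composite} of them is a compact convex set $\Omega\subset V_1\otimes\cdots\otimes V_k$ such that
\begin{enumerate}
\item $\Omega$ contains every product $\sigma_1\otimes\cdots\otimes\sigma_k$ of states;
\item every product $e_1\otimes\cdots\otimes e_k$ of effects is nonnegative on $\Omega$, and $u:=u_1\otimes\cdots\otimes u_k$ equals $1$ on $\Omega$.
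\end{enumerate}
The composite is \emph{classical} if each $\Omega_i$ is a simplex and $\Omega$ is the convex hull of the product states. It is \emph{complex quantum} if there are linear isomorphisms $\varphi_i:V_i\to\Herm(n_i,\CC)$ such that $\varphi_i(\Omega_i)$ is the set of density matrices on $\CC^{n_i}$ and $(\varphi_1\otimes\cdots\otimes\varphi_k)(\Omega)$ is the set of density matrices on $\CC^{n_1}\otimes\cdots\otimes\CC^{n_k}$.
\end{definition}

The second condition says that $\Omega$ lies in the maximal tensor product, as in \cite{MU}. We do not require symmetries of the parts to extend to $\Omega$. A \emph{correlation} of the composite is a table of probabilities
\[
P(a_1,\dots,a_k\mid s_1,\dots,s_k)=\bigl(e^1_{a_1|s_1}\otimes\cdots\otimes e^k_{a_k|s_k}\bigr)(\omega),
\]
where $\omega\in\Omega$ and each family $(e^i_{a|s})_a$ is a measurement on $\Omega_i$. The \emph{finite-dimensional quantum correlations} are those of complex quantum composites.

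We need some faces that every composite has. The first part of the next lemma is standard.

\begin{lemma}\label{lem:faces}
Let $\Omega$ be a composite of $\Omega_1,\dots,\Omega_k$.
\begin{enumerate}
\item If $\beta_j\in\Omega_j$ is pure for $j\ge2$, then $\Omega_1\otimes\beta_2\otimes\cdots\otimes\beta_k$ is a face of $\Omega$, and likewise for the other factors. In particular, products of pure states are pure.
\item Let $x,y\in\Omega_1$ be pure, let $[\beta,\gamma]$ be an edge of $\Omega_2$, and let $\sigma$ be a product of pure states of the remaining factors (omitted if $k=2$). Then the segment from $x\otimes\beta\otimes\sigma$ to $y\otimes\gamma\otimes\sigma$ is an edge of $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega\in\Omega$. Applying effects $e_i$ to all factors but the $j$-th gives a \emph{conditional vector} in $V_j$. Every effect is nonnegative on it, so it lies in $\R_+\Omega_j$. The choice $e_i=u_i$ gives the marginal $\omega_j\in\Omega_j$.

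Suppose that $\omega_j$ lies in a face $F_j$ of $\Omega_j$. Expanding $u_i=e_i+(u_i-e_i)$ writes $\omega_j$ as a sum of conditional vectors, among which is any prescribed one. So all conditional vectors lie in $\R_+F_j$. Since effects span the dual spaces, $\omega\in V_1\otimes\cdots\otimes\lin F_j\otimes\cdots\otimes V_k$. Given faces $F_2,\dots,F_k$, the set
\[
F=\{\omega\in\Omega:\ \omega_j\in F_j\text{ for all }j\ge2\}
\]
is therefore contained in $V_1\otimes\lin F_2\otimes\cdots\otimes\lin F_k$. It is a face of $\Omega$, because the marginals are affine in $\omega$.

For (1), take $F_j=\{\beta_j\}$. Each $\omega\in F$ is then $\omega_1\otimes\beta_2\otimes\cdots\otimes\beta_k$, and all such products lie in $F$.

For (2), take $F_2=[\beta,\gamma]$ and let the remaining $F_j$ be the factors of $\sigma$. Each $\omega\in F$ has the form $(a\otimes\beta+b\otimes\gamma)\otimes\sigma$, with $a,b\in V_1$ depending linearly on $\omega$. For every effect $e$ on $\Omega_1$, the conditional vector $e(a)\beta+e(b)\gamma$ lies in $\R_+F_2$, so $e(a),e(b)\ge0$. Thus $a,b\in\R_+\Omega_1$. As $x$ and $y$ are pure, the conditions $a\in\R_+x$ and $b\in\R_+y$ define a face of $F$. This face is the stated segment.
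\end{proof}

\section{Distinguishability and bit symmetry}\label{sec:bits}

\begin{definition}[\cite{MU}]
An ordered pair $(x,y)$ of pure states is a \emph{bit} if some effect $e$ has $e(x)=1$ and $e(y)=0$. The state space $\Omega$ is \emph{bit-symmetric} if $\Aut\Omega$ acts transitively on its bits.
\end{definition}

In \cite{MU} the allowed reversible transformations may form a subgroup of $\Aut\Omega$. If a subgroup is transitive on bits then so is the whole group, so our results cover that case too.

In this section, and in Sections \ref{sec:polytopes} and \ref{sec:single}, $\Omega$ is canonically embedded in $E$, with automorphism group $G$ and set of pure states $X$. For $v\ne0$, let $X^+(v)$ and $X^-(v)$ be the sets of points of $X$ at which $\ip{v}{\cdot}$ is largest and smallest. We use the same notation for other sets in place of $X$. The sets $X^\pm(v)$ are nonempty and disjoint. Rescaling an affine function so that its range on $\Omega$ is $[0,1]$ shows that
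\begin{equation}\label{eq:bit}
(x,y)\text{ is a bit}\iff x\in X^+(v)\text{ and }y\in X^-(v)\text{ for some }v\ne0 .
\end{equation}

\begin{proposition}[Partly from \cite{MU}]\label{prop:consequences}
Let $\Omega$ be bit-symmetric, with diameter $\delta$.
\begin{enumerate}
\item $G$ is transitive on $X$. Hence $X$ is a compact submanifold of a sphere centered at $0$.
\item The bits are the pairs of pure states at distance $\delta$. For a bit $(x,y)$ we have $X^+(x-y)=\{x\}$ and $X^-(x-y)=\{y\}$.
\item If $x,x'\in X^+(v)$ and $y,y'\in X^-(v)$, then $\ip{x-x'}{y-y'}=0$.
\item There is no orthogonal decomposition $E=E_1\oplus E_2$ into nonzero subspaces such that $X=X_1\times X_2$ with $X_i\subseteq E_i$.
\item If some bit has the form $(x,-x)$, then $\Omega$ is a ball.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each pure state lies on a supporting hyperplane, so by \eqref{eq:bit} it is the first member of a bit.

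(2) The diameter is attained by a pair of pure states. Let $x,y$ be any such pair, and let $z\in\Omega$, $z\ne x$. Since $|z-y|\le\delta=|x-y|$, the Cauchy--Schwarz inequality gives $\ip{x-y}{z-y}<\delta^2$, that is, $\ip{x-y}{z}<\ip{x-y}{x}$. So $X^+(x-y)=\{x\}$, and similarly $X^-(x-y)=\{y\}$. Thus $(x,y)$ is a bit, and by bit symmetry every bit has length $\delta$.

(3) By (1) and (2), the inner product of the two members of a bit is the same for all bits. The four pairs $(x,y),(x,y'),(x',y),(x',y')$ are bits.

(4) Otherwise $X^\pm(v)=X_1^\pm(v)\times X_2$ for $0\ne v\in E_1$. The set $X_2$ affinely spans $E_2$, so it has two distinct points. Their difference is a difference of points of $X^+(v)$ and also of points of $X^-(v)$, contrary to (3).

(5) All bits then have this form, so each $X^+(v)$ is a single point by \eqref{eq:bit}. Hence each supporting hyperplane meets $\Omega$ in one point, and every boundary point is pure. By (1), the boundary is a sphere.
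\end{proof}

The next lemma is the reason why we need no connectedness assumption on $G$.

\begin{lemma}\label{lem:normal}
Let $\Omega$ be bit-symmetric with $\dim E\ge2$. Let $N$ be a closed normal subgroup of finite index in $G$, some element of which has the eigenvalue $-1$. Then $N$ is transitive on $X$ and fixes no nonzero vector.
\end{lemma}

\begin{proof}
Let $gv_0=-v_0$ with $g\in N$ and $v_0\neq0$, and take $x\in X^+(v_0)$. Then $gx\in X^-(v_0)$, so $(x,gx)$ is a bit. Since $N$ is normal, bit symmetry shows that the two members of every bit lie in the same $N$-orbit.

Write $X$ as a disjoint union of finitely many compact $N$-orbits $X_1,\dots,X_m$, and put
\[
U_j=\{v\ne0:\ X^+(v)\cap X_j\ne\varnothing\}.
\]
These sets cover $E\setminus\{0\}$. Each is nonempty, as it contains $X_j$. Each is closed in $E\setminus\{0\}$, being the set where the support functions of $X$ and $X_j$ agree. They are disjoint, since $v\in U_j$ implies $X^-(v)\subseteq X_j$ by the first paragraph. As $E\setminus\{0\}$ is connected, $m=1$.

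Finally, if $N$ fixes $v$, then $\ip{v}{\cdot}$ is constant on $X$, so $v=0$.
\end{proof}

\section{Examples: simple Jordan algebras, simplices, and odd polygons}\label{sec:examples}

A Euclidean Jordan algebra is a commutative real algebra $J$ with unit $\one$, satisfying $a^2\bullet(a\bullet b)=a\bullet(a^2\bullet b)$, and carrying an inner product for which all multiplication operators are symmetric. Its squares form a convex cone, and the squares of trace one form its \emph{normalized state space} $\Omega_J$. A \emph{Jordan frame} is a family of mutually orthogonal primitive idempotents with sum $\one$. Its size is the \emph{rank} of $J$. The simple algebras of rank at least two are the spin factors, whose state spaces are the balls of dimension at least two, the algebras $\Herm(r,\mathbb{D})$ for $\mathbb{D}=\R,\CC,\mathbb{H}$, and $\Herm(3,\mathbb{O})$.

\begin{proposition}[{\cite[Chs.~III--V]{FK}, \cite{AS}; see also \cite[Sec.~4]{BH}}]\label{prop:jordan}
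Let $J$ be a simple Euclidean Jordan algebra of rank $r\ge2$.
\begin{enumerate}
\item Every element is a real linear combination of the members of some Jordan frame. The only idempotent in the interior of the cone of squares is $\one$.
\item The pure states of $\Omega_J$ are the primitive idempotents, and two of them form a bit exactly when they are orthogonal. Such a pair extends to a Jordan frame, and $(\Aut J)_0$ is transitive on ordered Jordan frames.
\item There is an integer $d\ge1$ with $\dim J=r+d\,r(r-1)/2$. Every nonempty face of $\Omega_J$ is the state space of a simple Euclidean Jordan algebra of some rank $m$ and of dimension $m+d\,m(m-1)/2$. If $d=2$, then $J\simeq\Herm(r,\CC)$.
\end{enumerate}
\end{proposition}

By (2), $\Omega_J$ is bit-symmetric. So is a simplex, since its vertices can be permuted arbitrarily. A classical composite is a simplex, and a complex quantum composite is affinely isomorphic to a set of density matrices. This proves the ``if'' directions of Theorems \ref{thm:main} and \ref{thm:single}.

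Regular polygons with an odd number of vertices are also bit-symmetric \cite{MU}. Thus polytopes need their own argument.

\section{Bit-symmetric polytopes whose bits are edges are simplices}\label{sec:polytopes}

\begin{proposition}\label{prop:edge}
Let $\Omega$ be a bit-symmetric polytope. If the segment joining the members of some bit is an edge, then $\Omega$ is a simplex.
\end{proposition}

\begin{proof}
We may assume $\dim E\ge2$. By bit symmetry, every bit spans an edge. For $x,z\in X$ put
\[
t(x,z)=1-|x-z|^2/\delta^2\in[0,1].
\]
Since $X$ lies on a sphere centered at $0$, we have $t(x,z)=c+(2/\delta^2)\ip{x}{z}$ for a constant $c$. By Proposition \ref{prop:consequences}(2), and because each vertex belongs to a bit,
\begin{equation}\label{eq:tzero}
(x,z)\text{ is a bit}\iff t(x,z)=0\iff z\in X^-(x).
\end{equation}

We first show that
\begin{equation}\label{eq:exclusive}
t(x,z)+t(y,z)\le1\qquad\text{for every bit }(x,y)\text{ and every }z\in X.
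\end{equation}
The midpoint $m=(x+y)/2$ lies on the boundary of $\Omega$, so $m\ne0$. As a function of $z$, the left side of \eqref{eq:exclusive} is largest on $X^+(m)$, and it equals $1$ at $x$ and at $y$. It therefore suffices to show that any $w\in X^+(m)$ lies on the edge $[x,y]$.

Let $F$ be a facet containing this edge. Choose $v$ such that $F$ is the set where $\ip{v}{\cdot}$ is smallest on $\Omega$, and take $q\in X^+(v)$. Then $q$ forms a bit with every vertex of $F$. By \eqref{eq:tzero}, the proper face on which $\ip{q}{\cdot}$ is smallest contains $F$, and so equals $F$. Also $q\in X^-(x)\cap X^-(y)\subseteq X^-(m)$, so $(w,q)$ is a bit. Hence $w\in X^-(q)\subseteq F$. The edge is the intersection of the facets containing it, so $w\in[x,y]$. This proves \eqref{eq:exclusive}.

Now suppose that two distinct vertices fail to form a bit. Then the least positive value $t_0$ of $t$ on the finite set $X\times X$ is less than $1$. Choose $x,w$ with $t(x,w)=t_0$. The function
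\[
f=t(x,\cdot)-t(w,\cdot)=(2/\delta^2)\ip{x-w}{\cdot}
\]
has $f(x)=1-t_0=-f(w)$. If $|f|\le1-t_0$ on $X$, then $(x,w)$ is a bit by \eqref{eq:bit}, which is false. After exchanging $x$ and $w$ if necessary, there is thus a vertex $z$ with
\[
t(x,z)-t(w,z)>1-t_0 .
\]
Since $t(x,z)\le1$, this gives $t(w,z)<t_0$, and hence $t(w,z)=0$. So $(z,w)$ is a bit with $t(z,x)+t(w,x)>1$, contradicting \eqref{eq:exclusive}.

Any two vertices are therefore at distance $\delta$, and $\Omega$ is a regular simplex.
\end{proof}

\section{Polar representations and rank rigidity}\label{sec:polar}

An orthogonal representation of a compact group is \emph{polar} if some linear subspace meets every orbit, and does so orthogonally. We need only the following examples. Let $\fh=\fk\oplus\fp$ be a Cartan decomposition of a noncompact real simple Lie algebra, and give $\fp$ a positive multiple of the Killing form. The connected group $K$ generated by $\fk$ acts on $\fp$ by the adjoint action. This is the \emph{isotropy representation} of an irreducible symmetric space. It is polar with respect to any maximal abelian subspace $\fa\subseteq\fp$, called a \emph{Cartan subspace}.

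\begin{proposition}[\cite{Helgason,Kostant}]\label{prop:polar}
For such a representation the following hold.
\begin{enumerate}
\item $K$ fixes no nonzero vector. The restricted roots form an irreducible root system in $\fa$, whose Weyl group $W$ is an irreducible crystallographic reflection group.
\item Each $K$-orbit meets $\fa$ in a single $W$-orbit $Y$, and its orthogonal projection to $\fa$ is $\conv Y$. If $\dim\fa=1$, the nonzero orbits are the spheres centered at $0$.
\item Suppose that $W$ has type $A_\ell$ with $\ell\ge2$. Then $\fp$ can be identified with the traceless part of $J=\Herm(\ell+1,\mathbb{D})$, where $\mathbb{D}\in\{\R,\CC,\mathbb{H}\}$, or $\mathbb{D}=\mathbb{O}$ and $\ell=2$, in such a way that $K$ acts as $(\Aut J)_0$. The fundamental weight at either end of the Coxeter diagram is a nonzero real multiple of $c-\one/(\ell+1)$ for some primitive idempotent $c$.
\end{enumerate}
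\end{proposition}

The statement about the projection is Kostant's convexity theorem. Item (3) is the part of Cartan's classification used in \cite{BH}; the identification is written out in Appendix C there.

Next let $M$ be a connected submanifold of a Euclidean space $E$. It is \emph{full} if it lies in no affine hyperplane. A full submanifold is \emph{irreducible} if it is not a product $M_1\times M_2$ of submanifolds $M_i\subseteq E_i$, for an orthogonal decomposition $E=E_1\oplus E_2$ into nonzero subspaces. A \emph{parallel normal field} is a smooth map $\zeta:M\to E$ such that
\[
\zeta(p)\perp T_pM\quad\text{and}\quad d\zeta_p(T_pM)\subseteq T_pM\qquad\text{for all }p\in M.
\]
For such a field, $-d\zeta_p$ is the shape operator of $\zeta(p)$, so $d\zeta_p$ is a symmetric operator on $T_pM$. The normal curvature annihilates parallel fields. The Ricci equation therefore shows that the differentials at $p$ of any two parallel normal fields commute \cite{BCO}.

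\begin{theorem}[Rank rigidity, Olmos \cite{Olmos}]\label{thm:olmos}
Let $M\subset E$ be an orbit of a compact connected subgroup of $O(E)$. Suppose that $M$ is full and irreducible, that $\dim M\ge2$, and that $M$ has a parallel normal field which is not a multiple of the position vector. Then some isometry $E\to\fp$ carries $M$ onto an orbit of the isotropy representation of an irreducible symmetric space.
\end{theorem}

The last tool identifies the polytope in the Cartan subspace. We use the basic theory and classification of finite reflection groups \cite{Humphreys}.

\begin{lemma}\label{lem:diagram}
Let $W$ be an irreducible finite reflection group on a Euclidean space $\fa$ of dimension $\ell\ge2$, and let $Y$ be a nonzero orbit. Suppose that, for every $v\ne0$, differences of points of $Y^+(v)$ are orthogonal to differences of points of $Y^-(v)$. Then $W$ has type $A_\ell$, or type $I_2(m)$ with $m$ odd, and $Y$ is the orbit of a positive multiple of the fundamental weight at an end node. Accordingly $\conv Y$ is a simplex or a regular $m$-gon.
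\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_\ell$ be simple roots, with reflections $s_1,\dots,s_\ell$ and closed fundamental chamber $C$. Let $x$ and $y$ be the unique points of $Y$ in $C$ and in $-C$. The sets
\[
S^+=\{i:\ip{x}{\alpha_i}\ne0\},\qquad S^-=\{i:\ip{y}{\alpha_i}\ne0\}
\]
are nonempty. We claim that no proper connected set $I$ of nodes of the Coxeter diagram meets both.

Suppose that $I$ does. Choose $v\in C\setminus\{0\}$ orthogonal to $\fa_I:=\lin\{\alpha_i:i\in I\}$. Since $v\in C$, we have $x\in Y^+(v)$ and $y\in Y^-(v)$. The group $W_I$ generated by the $s_i$ with $i\in I$ fixes $v$, so $W_Ix\subseteq Y^+(v)$ and $W_Iy\subseteq Y^-(v)$. The differences of points of $W_Ix$ span a $W_I$-invariant subspace of $\fa_I$. It is nonzero, since $s_ix\ne x$ for $i\in I\cap S^+$. As $I$ is connected, $W_I$ acts irreducibly on $\fa_I$, so this subspace is all of $\fa_I$. The same holds for $W_Iy$. This contradicts the hypothesis and proves the claim.

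The diagram is a tree. By the claim, the path from any $i\in S^+$ to any $j\in S^-$ passes through every node. So the diagram is a path, and $S^+=\{i\}$ and $S^-=\{j\}$ consist of its two distinct end nodes. In particular $x$ is a positive multiple of the fundamental weight at $i$.

If $-1$ belonged to $W$, we would have $y=-x$ and $S^+=S^-$. The irreducible finite reflection groups whose diagram is a path have types $A_\ell$, $B_\ell$, $F_4$, $H_3$, $H_4$ and $I_2(m)$. Of these, only $A_\ell$ and $I_2(m)$ with $m$ odd fail to contain $-1$.
\end{proof}

\section{Classification of nonpolytopal bit-symmetric state spaces}\label{sec:single}

Throughout this section $\Omega$ is bit-symmetric and is not a polytope. Then $X$ is infinite, so $\dim E\ge2$ and $G$ has a nonzero Lie algebra $\fg$. A circle subgroup of $G_0$ rotates some plane nontrivially, and so contains an element with the eigenvalue $-1$. By Lemma \ref{lem:normal},
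\begin{equation}\label{eq:connected}
X\text{ is a single }G_0\text{-orbit, and }G_0\text{ fixes no nonzero vector.}
\end{equation}

Consider the set
\[
M=\{x-y:\ (x,y)\text{ is a bit}\}.
\]
It is a single $G$-orbit, and hence a compact submanifold of the sphere of radius $\delta$. By Proposition \ref{prop:consequences}(2), a bit is determined by its difference. We can therefore define
\[
\zeta:M\to X,\qquad\zeta(x-y)=x .
\]
This is an equivariant map between $G$-orbits, so it is smooth. Fix a connected component $M_0$ of $M$. It is a $G_0$-orbit, and $\zeta(M_0)=X$ by \eqref{eq:connected}.

\begin{proposition}\label{prop:parallel}
For every bit $(x,y)$, with $p=x-y$, we have $T_pM=T_xX+T_yX$. The map $\zeta$ is a parallel normal field on $M_0$.
\end{proposition}

\begin{proof}
The tangent spaces are $\fg p$, $\fg x$ and $\fg y$, so $T_pM\subseteq T_xX+T_yX$.

For the reverse inclusion, let $\nu\perp T_pM$ and put $v=p+\varepsilon\nu$. By the tubular neighborhood theorem, $p$ is the point of $M$ nearest to $v$ whenever $|\varepsilon|$ is small. Since $M$ lies on a sphere centered at $0$, this means that $p$ maximizes $\ip{v}{\cdot}$ on $M$. Choose $x'\in X^+(v)$ and $y'\in X^-(v)$. By \eqref{eq:bit}, $x'-y'\in M$, and so
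\[
\ip{v}{x}-\ip{v}{y}\ \ge\ \ip{v}{x'}-\ip{v}{y'}\ =\ \max_X\ip{v}{\cdot}-\min_X\ip{v}{\cdot}.
\]
It follows that $x\in X^+(v)$ and $y\in X^-(v)$. Both are critical points of $\ip{v}{\cdot}$ on $X$, so $v\perp T_xX+T_yX$. This holds for all small $\varepsilon$, so $p$ and $\nu$ are each orthogonal to $T_xX+T_yX$. Since $\nu$ was an arbitrary normal vector, $T_xX+T_yX\subseteq T_pM$.

As $X$ lies on a sphere centered at $0$, we have $x\perp T_xX$ and $y\perp T_yX$. Hence $x=p+y$ is also orthogonal to $T_yX$, and so $\zeta(p)=x$ is normal to $M$ at $p$. Finally $d\zeta_p(T_pM)\subseteq T_xX\subseteq T_pM$.
\end{proof}

\begin{lemma}\label{lem:hypotheses}
If $\Omega$ is not a ball, then $M_0$ satisfies the hypotheses of Theorem \ref{thm:olmos}.
\end{lemma}

\begin{proof}
Let $(x,y)$ be a bit with $p=x-y\in M_0$. The vectors $x$ and $y$ are distinct and have equal length, and $y\ne-x$ by Proposition \ref{prop:consequences}(5). Thus $\zeta(p)=x$ and $p$ are linearly independent, so $\zeta$ is not a multiple of the position vector.

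\emph{$M_0$ is full.} Suppose that $\ip{v}{\cdot}$ is constant on $M_0$. By Proposition \ref{prop:parallel}, $v$ is orthogonal to every tangent space of $\zeta(M_0)=X$. Since $X$ is connected, $\ip{v}{\cdot}$ is constant on $X$, so $v=0$.

\emph{$M_0$ has dimension at least two.} We have $\dim M_0\ge\dim X\ge1$. Suppose that $\dim M_0=1$. Then $d\zeta_p$ is multiplication by a scalar $\lambda$. Equivariance gives $Zx=d\zeta_p(Zp)=\lambda Zp$ for all $Z\in\fg$. So $x-\lambda p$ is fixed by $G_0$, and vanishes by \eqref{eq:connected}. This contradicts the independence of $x$ and $p$.

\emph{$M_0$ is irreducible.} Suppose that $M_0=M_1\times M_2\subseteq E_1\oplus E_2$, with $E_1,E_2$ orthogonal and nonzero, and write $\zeta=(\zeta_1,\zeta_2)$. Fix $p_1\in M_1$. Since $\zeta$ is normal, the map $p_2\mapsto\zeta_1(p_1,p_2)$ takes its values in the fixed subspace $E_1\cap(T_{p_1}M_1)^\perp$. Since $\zeta$ is parallel, the differential of this map takes its values in $T_{p_1}M_1$. The differential is therefore zero. As $M_2$ is connected, $\zeta_1$ depends only on $p_1$. Likewise $\zeta_2$ depends only on $p_2$. Hence $X=\zeta_1(M_1)\times\zeta_2(M_2)$, contrary to Proposition \ref{prop:consequences}(4).
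\end{proof}

Theorem \ref{thm:olmos} provides a group that preserves $M_0$. We must check that it also preserves $\Omega$. This could be deduced from the description of normal holonomy in \cite{HO}, but a direct argument is short.

\begin{proposition}\label{prop:orbit}
If $\Omega$ is not a ball, then $E$ can be identified, by a linear isometry, with the space $\fp$ of the isotropy representation of an irreducible symmetric space, in such a way that $X$ is a $K$-orbit.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:hypotheses} and Theorem \ref{thm:olmos}, an isometry $E\to\fp$ carries $M_0$ onto a $K$-orbit. The mean of $M_0$ with respect to its Riemannian volume is fixed by $G_0$, so it is $0$. The mean of the $K$-orbit is $0$ for the same reason. The isometry is therefore linear, and we use it to identify $E$ with $\fp$.

For $k\in K$ define $\zeta^k(p)=k\,\zeta(k^{-1}p)$. As $k$ is a linear isometry preserving $M_0$, this is again a parallel normal field on $M_0$. Fix $p\in M_0$. The operators $d\zeta^k_p$, for $k\in K$, are symmetric and commute, so they are diagonal in a common basis of $T_pM_0$.

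The operator $d\zeta^k_p$ is conjugate by $k$ to $d\zeta_{k^{-1}p}$. The latter is conjugate to $d\zeta_p$, because $\zeta$ is $G_0$-equivariant and $G_0$ is transitive on $M_0$. So our diagonal matrices all have the same spectrum, and only finitely many of them are distinct. They depend continuously on $k$, and $K$ is connected. Hence $d\zeta^k_p=d\zeta_p$ for all $k$.

Since $p$ was arbitrary, $\zeta^k-\zeta$ is a constant vector. It is normal to $M_0$ everywhere, and $M_0$ is full, so it is zero. Thus $\zeta$ is $K$-equivariant, and $X=\zeta(Kp)=K\zeta(p)$.
\end{proof}

We can now prove the classification, which we state again.

\begin{singleagain}
A finite-dimensional state space that is not a polytope is bit-symmetric if and only if it is affinely isomorphic to the normalized state space of a simple Euclidean Jordan algebra.
\end{singleagain}

\begin{proof}
The ``if'' direction was given in Section \ref{sec:examples}. Conversely, let $\Omega$ be bit-symmetric and not a polytope. A ball of dimension at least two is the state space of a spin factor, so we may assume that $\Omega$ is not a ball.

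By Proposition \ref{prop:orbit}, $X$ is a $K$-orbit in $\fp$. Let $\fa$ be a Cartan subspace and put $Y=X\cap\fa$. By Proposition \ref{prop:polar}(2), $\ell=\dim\fa$ is at least $2$, the set $Y$ is a $W$-orbit, and $Y^\pm(v)\subseteq X^\pm(v)$ for $0\ne v\in\fa$. So Proposition \ref{prop:consequences}(3) gives the hypothesis of Lemma \ref{lem:diagram}.

The only crystallographic group of type $I_2(m)$ with $m$ odd is $I_2(3)=A_2$. Hence $W$ has type $A_\ell$, and $Y$ contains a positive multiple of the fundamental weight at an end node. By Proposition \ref{prop:polar}(3) and Proposition \ref{prop:jordan}(2), there are a simple Euclidean Jordan algebra $J$ of rank $\ell+1$ and a real $\lambda\ne0$ such that
\[
X=\{\lambda(c-\one/(\ell+1)):\ c\text{ a primitive idempotent of }J\}.
\]
Taking convex hulls gives $\Omega=\lambda(\Omega_J-\one/(\ell+1))$.
\end{proof}

\section{Classification of bit-symmetric composites}\label{sec:main}

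It remains to identify the composites that are Jordan state spaces. Arguments of the following kind, which use local tomography to select the complex matrix algebras, are well known \cite{Araki,BW,Nakahira}. We give a proof because Definition \ref{def:composite} assumes so little.

\begin{proposition}\label{prop:complex}
A composite that is affinely isomorphic to the state space of a simple Euclidean Jordan algebra is complex quantum.
\end{proposition}

\begin{proof}
Extending the affine isomorphism linearly, identify $V_1\otimes\cdots\otimes V_k$ with the algebra $J$, so that $\Omega=\Omega_J$. Let $r$ and $d$ be as in Proposition \ref{prop:jordan}. By Lemma \ref{lem:faces}(1), each $\Omega_i$ is affinely isomorphic to a face of $\Omega$. So we may identify $V_i$ with a simple Euclidean Jordan algebra $J_i$ with state space $\Omega_i$, unit $\one_i$, rank $n_i\ge2$, and dimension $n_i+d\,n_i(n_i-1)/2$.

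\emph{Products of Jordan frames are Jordan frames.} Choose a Jordan frame in each $J_i$. The $n_1\cdots n_k$ products of their members are pure states. Two distinct products differ in some factor, and an effect on that factor, tensored with the units of the others, distinguishes them. So the products are mutually orthogonal primitive idempotents of $J$. Their sum is the idempotent $c=\one_1\otimes\cdots\otimes\one_k$.

For states $\sigma_i\in\Omega_i$ we have $\one_i-\sigma_i\in\R_+\Omega_i$, and hence $c-\sigma_1\otimes\cdots\otimes\sigma_k\in\R_+\Omega$. A functional that is nonnegative on $\Omega$ and vanishes at $c$ therefore vanishes on all product states, and is zero. So $c$ is interior to the cone, and $c=\one$. Thus the products form a Jordan frame, and $r=n_1\cdots n_k$.

\emph{The algebra is complex.} Put $s=d/2>0$. Dividing the equation $\dim J=\prod_i\dim J_i$ by $r$ gives
\[
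1+s\Bigl(\prod_in_i-1\Bigr)=\prod_i\bigl(1+s(n_i-1)\bigr).
\]
Let $b_j>0$ be the $j$-th elementary symmetric polynomial in $n_1-1,\dots,n_k-1$. The equation becomes $\sum_{j=2}^k(s^j-s)\,b_j=0$. All terms have the sign of $s-1$, so $s=1$. Hence we may take $J=\Herm(r,\CC)$, and $\dim J_i=n_i^2$.

\emph{The tensor product is the usual one.} For $A\in J_i$ let
\[
\varphi_i(A)=\one_1\otimes\cdots\otimes A\otimes\cdots\otimes\one_k\in\Herm(r,\CC).
\]
Given $A_i\in J_i$, expand each of them in a Jordan frame. The matrices $\varphi_i(A_i)$ are then all diagonal in the product frame. So they commute, and their matrix products satisfy
\begin{equation}\label{eq:product}
\varphi_i(A_i)^2=\varphi_i(A_i^2),\qquad\varphi_1(A_1)\cdots\varphi_k(A_k)=A_1\otimes\cdots\otimes A_k .
\end{equation}

Let $\mathcal A_i\subseteq M_r(\CC)$ be the complex $*$-algebra generated by $\varphi_i(J_i)$. These unital algebras commute with one another, and by \eqref{eq:product} they generate $M_r(\CC)$. The center of each therefore consists of scalars, so $\mathcal A_i\simeq M_{q_i}(\CC)$ for some $q_i$. Multiplication
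\[
\mu:\mathcal A_1\otimes\cdots\otimes\mathcal A_k\to M_r(\CC)
\]
is a surjective $*$-homomorphism defined on a simple algebra, and hence an isomorphism. Thus $\prod_iq_i=r=\prod_in_i$. Since $\varphi_i$ is injective, $q_i^2\ge n_i^2$, and so $q_i=n_i$.

It follows that $\varphi_i$ is a Jordan isomorphism onto the Hermitian part of $\mathcal A_i\simeq M_{n_i}(\CC)$. It therefore takes $\Omega_i$ onto the density matrices of that algebra. By \eqref{eq:product}, $\mu\circ(\varphi_1\otimes\cdots\otimes\varphi_k)$ is the identity of $J$. So $\varphi_1\otimes\cdots\otimes\varphi_k$ takes $\Omega$ onto the density matrices of $\mathcal A_1\otimes\cdots\otimes\mathcal A_k$.
\end{proof}

\begin{mainagain}
A locally tomographic composite of two or more finite-dimensional state spaces is bit-symmetric if and only if it is a classical composite or a complex quantum composite.
\end{mainagain}

\begin{proof}
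The ``if'' direction was given in Section \ref{sec:examples}. Let $\Omega$ be a bit-symmetric composite. If it is not a polytope, it is complex quantum by Theorem \ref{thm:single} and Proposition \ref{prop:complex}.

Suppose that $\Omega$ is a polytope. By Lemma \ref{lem:faces}(1), so is each $\Omega_i$. Choose a bit $(x,y)$ of $\Omega_1$, an edge $[\beta,\gamma]$ of $\Omega_2$, and a product $\sigma$ of pure states of the remaining factors. The states $x\otimes\beta\otimes\sigma$ and $y\otimes\gamma\otimes\sigma$ are pure, and an effect on the first factor distinguishes them, so they form a bit of $\Omega$. By Lemma \ref{lem:faces}(2) they span an edge. Proposition \ref{prop:edge} now shows that $\Omega$ is a simplex.

Each $\Omega_i$ is isomorphic to a face of $\Omega$, so it is a simplex with $\dim V_i$ vertices. The products of these vertices are $\prod_i\dim V_i$ distinct vertices of $\Omega$, which is all of them. Thus $\Omega$ is classical.
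\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bell}]
The correlations of a classical composite are reproduced by diagonal density matrices and diagonal measurement operators. So, by Theorem \ref{thm:main}, all correlations of bit-symmetric composites are finite-dimensional quantum correlations. Conversely, complex quantum composites are bit-symmetric. The value $2\sqrt2$ is the quantum maximum of the CHSH expression, and is attained by two qubits \cite{Tsirelson}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Characterizations by properties of a single system}

A \emph{frame} is a list $x_1,\dots,x_m$ of pure states for which some measurement has $e_i(x_j)=\delta_{ij}$. A state space is \emph{spectral} if it is the union of the convex hulls of its frames. In the main theorem of \cite{BH}, transitivity is needed only for frames of length two.

\begin{corollary}
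A spectral bit-symmetric state space is a simplex or the state space of a simple Euclidean Jordan algebra.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:single} we need only consider a polytope. It has finitely many frames, so one of them has a full-dimensional convex hull. The effects distinguishing that frame are its barycentric coordinates. They are nonnegative on $\Omega$, so $\Omega$ is the convex hull of the frame.
\end{proof}

\emph{Energy observability} \cite{BMU} requires that $\fg\ne0$, and that there be an injective linear map $\psi:\fg\to V^*$ such that $\psi(Z)$ is conserved by the flow of $Z$ and is a multiple of $u$ only when $Z=0$. In \cite{BMU}, complex quantum theory was derived from this postulate together with spectrality, strong symmetry and the absence of third-order interference. The last of these was removed in \cite{BH}. We can also remove spectrality and weaken strong symmetry.

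\begin{corollary}
A bit-symmetric state space with energy observability is affinely isomorphic to the set of density matrices on $\CC^n$ for some $n\ge2$.
\end{corollary}

\begin{proof}
Since $\fg\ne0$, the state space is not a polytope, so Theorem \ref{thm:single} applies. It is proved in \cite{BMU} that the complex matrix algebras are the only simple Euclidean Jordan algebras whose state spaces have energy observability.
\end{proof}

\subsection{Bit symmetry of the parts alone}

Part of the evidence offered in \cite{MU} came from \cite{Janotta}, where a class of joint states of two odd polygons was shown to obey Tsirelson's bound. This suggests asking whether bit symmetry of the parts already forces quantum correlations. In general it does not. Correlations outside the quantum set occur in the maximal tensor product of two pentagons \cite{Kolangatt}, and in that of three qubits \cite{Acin}. So the hypothesis on the composite in Corollary \ref{cor:bell} cannot be replaced by the same hypothesis on its parts.

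\subsection{Relations with other characterizations}

Reversibility and local tomography were combined in \cite{Torre,MMPA,KM} to single out quantum theory among theories whose elementary systems are balls and whose dynamics is continuous. Masanes and M\"uller \cite{MM} obtained classical and quantum theory from five requirements, including one on the structure of faces. Short has conjectured that local tomography and transitivity on pure states already confine a theory within quantum theory; see \cite{OQP}. Theorem \ref{thm:main} reaches that conclusion from the stronger hypothesis of transitivity on bits, for arbitrary parts and for discrete as well as continuous dynamics.

Barnum, Ududec and van de Wetering \cite{BUW} derived Jordan structure from transitivity on pure states together with homogeneity of the cone. Nakahira \cite{Nakahira} recently used their theorem to derive quantum theory from local tomography and purification. Neither result applies under our hypotheses. Homogeneity concerns transformations that do not preserve normalization, and purification concerns a whole family of systems. Theorem \ref{thm:main} assumes one property of the compact symmetry group of one composite.

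On the geometric side, Gichev \cite{Gichev} showed that a compact linear group is polar if the convex hulls of all its orbits form a semigroup under Minkowski addition. Section \ref{sec:single} uses just one such relation: by \eqref{eq:bit}, the sum $\Omega+(-\Omega)$ is the convex hull of the orbit $M$.

\subsection{The remaining polytopes}

Bit-symmetric polytopes are highly symmetric instances of the strongly self-dual polytopes of Lov\'asz \cite{Lovasz}. The first step in the proof of Proposition \ref{prop:edge} is also related to the notion of a perfectly centered polytope \cite{FW}. We do not know whether simplices and odd regular polygons are the only bit-symmetric polytopes. Any other example would be subject to the following restrictions.

\begin{proposition}
Let $\Omega$ be a bit-symmetric polytope that is neither a simplex nor affinely isomorphic to an odd regular polygon. Then $\Omega$ is not a composite, no bit of $\Omega$ spans an edge, and $\Aut\Omega$ contains no reflection.
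\end{proposition}

\begin{proof}
The first two statements follow from Theorem \ref{thm:main} and Proposition \ref{prop:edge}. Suppose that the finite group $G$ contains a reflection, and let $W$ be the normal subgroup generated by all its reflections. By Lemma \ref{lem:normal}, $X$ is a $W$-orbit and $W$ fixes no nonzero vector. If $W$ were reducible it would be a direct product of reflection groups on orthogonal subspaces, contrary to Proposition \ref{prop:consequences}(4). So Lemma \ref{lem:diagram} applies, by Proposition \ref{prop:consequences}(3), and $\Omega$ is a simplex or an odd regular polygon.
\end{proof}

\section{Conclusion}

Among locally tomographic composites, bit symmetry holds only in classical and complex quantum theory. The limit it places on nonlocality is therefore exactly the quantum one, which answers the question of M\"uller and Ududec. For a single system with infinitely many pure states, bit symmetry already implies Jordan structure, and with it spectrality and strong symmetry.

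Like \cite{MU}, we have worked in finite dimension and allowed all effects. Besides the classification of bit-symmetric polytopes, it would be interesting to know whether Corollary \ref{cor:bell} extends to composites that are not locally tomographic.

\begin{thebibliography}{99}

\bibitem{Acin} A. Ac\'in et al., Unified framework for correlations in terms of local quantum observables, \emph{Phys. Rev. Lett.} 104 (2010), 140404.

\bibitem{AS} E. M. Alfsen and F. W. Shultz, \emph{Geometry of State Spaces of Operator Algebras}, Birkh\"auser, 2003.

\bibitem{Araki} H. Araki, On a characterization of the state space of quantum mechanics, \emph{Commun. Math. Phys.} 75 (1980), 1--24.

\bibitem{BH} H. Barnum and J. Hilgert, Strongly symmetric spectral convex bodies are Jordan algebra state spaces, arXiv:1904.03753 (2019).

\bibitem{BMU} H. Barnum, M. P. M\"uller and C. Ududec, Higher-order interference and single-system postulates characterizing quantum theory, \emph{New J. Phys.} 16 (2014), 123029.

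\bibitem{BUW} H. Barnum, C. Ududec and J. van de Wetering, Self-duality and Jordan structure of quantum theory follow from homogeneity and pure transitivity, arXiv:2306.00362 (2023).

\bibitem{BW} H. Barnum and A. Wilce, Local tomography and the Jordan structure of quantum theory, \emph{Found. Phys.} 44 (2014), 192--212.

\bibitem{BCO} J. Berndt, S. Console and C. Olmos, \emph{Submanifolds and Holonomy}, Chapman \& Hall/CRC, 2003.

\bibitem{Tsirelson} B. S. Cirel'son, Quantum generalizations of Bell's inequality, \emph{Lett. Math. Phys.} 4 (1980), 93--100.

\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{FW} K. Fukuda and C. Weibel, $f$-vectors of Minkowski additions of convex polytopes, \emph{Discrete Comput. Geom.} 37 (2007), 503--516.

\bibitem{GM} T. D. Galley and Ll. Masanes, Classification of all alternatives to the Born rule in terms of informational properties, \emph{Quantum} 1 (2017), 15.

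\bibitem{Gichev} V. Gichev, Polar representations of compact groups and convex hulls of their orbits, arXiv:0909.0379 (2009).

\bibitem{HO} E. Heintze and C. Olmos, Normal holonomy groups and $s$-representations, \emph{Indiana Univ. Math. J.} 41 (1992), 869--874.

\bibitem{Helgason} S. Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{Humphreys} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Janotta} P. Janotta, C. Gogolin, J. Barrett and N. Brunner, Limits on nonlocal correlations from the structure of the local state space, \emph{New J. Phys.} 13 (2011), 063024.

\bibitem{Kolangatt} M. Kolangatt et al., Bipartite polygon models: entanglement classes and their nonlocal behaviour, arXiv:2205.05415 (2022).

\bibitem{Kostant} B. Kostant, On convexity, the Weyl group and the Iwasawa decomposition, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 6 (1973), 413--455.

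\bibitem{KM} M. Krumm and M. P. M\"uller, Quantum computation is the unique reversible circuit model for which bits are balls, \emph{npj Quantum Inf.} 5 (2019), 7.

\bibitem{Lovasz} L. Lov\'asz, Self-dual polytopes and the chromatic number of distance graphs on the sphere, \emph{Acta Sci. Math. (Szeged)} 45 (1983), 317--323.

\bibitem{MR} T. M. Madden and S. A. Robertson, The classification of regular solids, \emph{Bull. London Math. Soc.} 27 (1995), 363--370.

\bibitem{MM} Ll. Masanes and M. P. M\"uller, A derivation of quantum theory from physical requirements, \emph{New J. Phys.} 13 (2011), 063001.

\bibitem{MMPA} Ll. Masanes, M. P. M\"uller, D. P\'erez-Garc\'ia and R. Augusiak, Entanglement and the three-dimensionality of the Bloch ball, \emph{J. Math. Phys.} 55 (2014), 122203.

\bibitem{MU} M. P. M\"uller and C. Ududec, Structure of reversible computation determines the self-duality of quantum theory, \emph{Phys. Rev. Lett.} 108 (2012), 130401; arXiv:1110.3516.

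\bibitem{Nakahira} K. Nakahira, Two operational principles single out quantum theory, arXiv:2605.23217 (2026).

\bibitem{Olmos} C. Olmos, Homogeneous submanifolds of higher rank and parallel mean curvature, \emph{J. Differential Geom.} 39 (1994), 605--627.

\bibitem{OQP} Open Quantum Problems (IQOQI Vienna), Problem 42: Reversible dynamics on composite systems; M. P. M\"uller, Composition and quantum theory: a conjecture, and how it could fail, talk at the Simons Institute, 2016.

\bibitem{Torre} G. de la Torre, Ll. Masanes, A. J. Short and M. P. M\"uller, Deriving quantum theory from its local structure and reversibility, \emph{Phys. Rev. Lett.} 109 (2012), 090403.

\end{thebibliography}
\end{document}
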